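\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hb}{\overline H}
\newcommand{\ub}{\overline u}
\newcommand{\jx}{\langle x\rangle}

\title[A shooting proof of stochastic homogenization]{A shooting proof of stochastic homogenization for nonconvex viscous Hamilton--Jacobi equations in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that one-dimensional viscous Hamilton--Jacobi equations with superlinear nonconvex Hamiltonians homogenize in every stationary ergodic medium. Fix a slope $\theta$ and a level $\lambda$, and sort the solutions of a truncated cell ODE according to whether their upper mean exceeds $\theta$. The solution separating the two classes is automatically stationary. Comparing its expectation with $\theta$ shows that $\lambda$ bounds the growth rate at slope $\theta$ either from above or from below. Since this holds for every $\lambda$, the growth rate exists. This proves the theorem of Davini, Kosygina and Yilmaz, without their hill and valley condition. A standard estimate extends the result to degenerate diffusions.
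\end{abstract}

\maketitle

\section{Introduction}

Let $(\tau_x)_{x\in\R}$ be a jointly measurable, measure-preserving, ergodic flow on a probability space $(\Omega,\mathcal F,\P)$. We study
\begin{equation}\label{HJ}
u^\eps_t=\eps\,a(x/\eps,\omega)\,u^\eps_{xx}+H(u^\eps_x,x/\eps,\omega)
\quad\text{in }(0,\infty)\times\R,\qquad u^\eps(0,\cdot)=g.
\end{equation}
The coefficients are measurable and stationary: $a(x,\omega)=a(0,\tau_x\omega)$ and $H(p,x,\omega)=H(p,0,\tau_x\omega)$. Throughout, we assume that there are constants $\kappa,\alpha_0,\alpha_1>0$ and $\gamma>1$ such that, for all $p,q,x,y,\omega$,
\begin{gather}
0\le a\le 1,\qquad \bigl|\sqrt{a(x,\omega)}-\sqrt{a(y,\omega)}\bigr|\le\kappa|x-y|,\tag{A}\\
\alpha_0|p|^\gamma-1/\alpha_0\le H(p,x,\omega)\le\alpha_1(|p|^\gamma+1),\tag{H1}\\
|H(p,x,\omega)-H(q,x,\omega)|\le\alpha_1(|p|+|q|+1)^{\gamma-1}|p-q|,\tag{H2}\\
|H(p,x,\omega)-H(p,y,\omega)|\le\alpha_1(|p|^\gamma+1)|x-y|.\tag{H3}
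\end{gather}
A \emph{solution} of a PDE always means a uniformly continuous viscosity solution.

\begin{theorem}\label{main}
Suppose that $a>0$ everywhere. There are a nonrandom, locally Lipschitz function $\Hb:\R\to\R$ and an event $\Omega_0$ of probability one with the following property. For every $\omega\in\Omega_0$ and every uniformly continuous $g$, the solution $u^\eps$ of \eqref{HJ} converges as $\eps\to0$, locally uniformly on $[0,\infty)\times\R$, to the unique solution of
\begin{equation}\label{eff}
\ub_t=\Hb(\ub_x),\qquad \ub(0,\cdot)=g.
\end{equation}
\end{theorem}

\subsection*{Previous results}
Davini, Kosygina and Yilmaz \cite{DKY}, building on \cite{DK22,Y}, proved Theorem~\ref{main} for $H=G(p)+\beta V(x,\omega)$. There $G$ satisfies (H1) and (H2), $\beta\ge0$, and $V$ is $\kappa$-Lipschitz with values in $[0,1]$. Such an $H$ satisfies (H1)--(H3) after enlarging $\alpha_1$. They also assume a ``scaled hill and valley condition'' on $(a,V)$, and argue by induction on the number of local extrema of $G$.

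Theorem~\ref{main} as stated is due to Davini \cite{D1} and to Kosygina and Yilmaz \cite{KY}. The latter paper allows more general coercive $H$, taking well-posedness and Lipschitz bounds as hypotheses. These two proofs are the simplest that I know of, and they have the same structure:
\begin{enumerate}
\item construct stationary solutions of the cell ODE $af'+H(f,x,\omega)=\lambda$ as extremal bounded solutions, and prove that they are measurable;
\item show that stationary solutions are totally ordered;
\item show that the set of their means is closed and unbounded in both directions;
\item show that the two ends of each gap in this set have the same level $\lambda$;
\item bridge each gap by approximate solutions, and treat slopes in the gaps separately from the others.
\end{enumerate}

\subsection*{What is new}
The contribution of this paper is the proof. The five steps above are replaced by Proposition~\ref{alt}. Its proof takes about a page and uses only comparison for scalar ODEs, monotone convergence and Birkhoff's theorem. We never look for a corrector with a prescribed mean, so there are no gaps to analyze, and all slopes are treated alike. No compactness argument enters the construction, and $\Omega$ needs no topology.

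No result of \cite{DKY,D1,KY}, and no other homogenization theorem, is used. In particular, Section~\ref{s:gen} proves the passage from linear to general initial data, for which those papers cite \cite{DK17}. Section~\ref{s:deg} is a supplement, not needed for Theorem~\ref{main}. It shows that the hypothesis $a>0$ can be dropped.

Several ingredients are borrowed. Barriers with different slopes at $-\infty$ and $+\infty$ appear in \cite{DK22,Y,DKY}. Building them by changing the level $\lambda$ slightly is an idea of \cite{D1,KY}. The monotone limit in Step 3 below is the pullback construction for order-preserving random dynamical systems \cite{C}. Section~\ref{s:gen} is a version of Evans's perturbed test function method \cite{E}.

\subsection*{Standard facts}
Call $g$ \emph{regular} if it is smooth and $g',g''$ are bounded. By mollification, every uniformly continuous function is a uniform limit of regular ones. We use the same deterministic well-posedness theory as \cite{DKY}.
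\begin{itemize}
\item[(P1)] For uniformly continuous $g$, problem \eqref{HJ} has a unique solution. Solutions with data $g_1$ and $g_2$ differ by at most $\|g_1-g_2\|_\infty$.
\item[(P2)] If $g$ is regular and $\eps\le1$, then $u^\eps$ is Lipschitz on $[0,\infty)\times\R$. The constant depends only on $\kappa,\alpha_0,\alpha_1,\gamma$ and an upper bound for $\|g'\|_\infty+\|g''\|_\infty$.
\item[(P3)] Let $\Hb$ be continuous. Two solutions of \eqref{eff} with data $g_1$ and $g_2$ differ by at most $\|g_1-g_2\|_\infty$, provided one of the solutions is Lipschitz.
\end{itemize}
These are Theorem 2.8, Remark 2.9 and Proposition 2.3 of \cite{DK17}, which rest on \cite{AT,D19}. The first two are stated there for $\eps=1$. The general case follows by considering $\eps^{-1}u^\eps(\eps t,\eps x)$.

We also use Birkhoff's theorem: if $X:\Omega\to(-\infty,\infty]$ is measurable and bounded below, then almost surely $\frac1x\int_0^xX(\tau_y\omega)\,dy\to\E X$ as $x\to\pm\infty$. (The case $\E X=\infty$ follows by truncation.)

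\section{The shooting argument}\label{s:shoot}

Until Section~\ref{s:deg} we assume $a>0$. Given $L>0$, let $\pi(p)=\max\{-L,\min\{p,L\}\}$ and
\[
F(p,x,\omega)=H(\pi(p),x,\omega)+\pi(p)-p.
\]
Then $F$ is stationary and is $K$-Lipschitz in $p$, for some $K=K(L)$. Moreover $F\to\mp\infty$ as $p\to\pm\infty$, uniformly in $(x,\omega)$. We give up coercivity on purpose: this behaviour makes the threshold in Step 1 finite.

An $L$-Lipschitz solution of \eqref{HJ} also solves \eqref{HJ} with $F$ in place of $H$. Indeed, a test function touching it has spatial slope in $[-L,L]$ at the contact point, and there $F=H$.

\begin{definition}
Fix $L$. A pair $(\theta,\lambda)\in\R^2$ is \emph{upper} if for every $\delta>0$ there is a function $w(x,\omega)$, measurable in $\omega$ and $C^2$ in $x$, with $w(0,\omega)=0$ and
\[
aw''+F(w',x,\omega)\le\lambda+\delta\ \text{ everywhere},\qquad
\liminf_{|x|\to\infty}\frac{w(x,\omega)-\theta x}{|x|}\ge0\ \text{ a.s.}
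\]
It is \emph{lower} if the same holds with these two conditions replaced by
\[
aw''+F(w',x,\omega)\ge\lambda-\delta\ \text{ everywhere},\qquad
\limsup_{|x|\to\infty}\frac{w(x,\omega)-\theta x}{|x|}\le0\ \text{ a.s.}
\]
\end{definition}

\begin{proposition}\label{alt}
Every pair $(\theta,\lambda)$ is upper or lower.
\end{proposition}

\begin{proof}
For a continuous forcing term $h$, consider the ODE
\begin{equation}\label{ode}
a(x,\omega)f'+F(f,x,\omega)=\lambda+h(x).
\end{equation}
Here $F$ is Lipschitz in $f$, and $1/a$ is continuous in $x$. So Picard iteration gives, for each initial condition, a unique $C^1$ solution on all of $\R$, and this solution is measurable in $\omega$.

If $f,\tilde f$ are solutions with forcings $h,\tilde h$, then $d=f-\tilde f$ satisfies $ad'+cd=h-\tilde h$ for a measurable function $c$ with $|c|\le K$. An integrating factor gives the usual \emph{comparison} property: if $f(s)\ge\tilde f(s)$ and $h\ge\tilde h$ on $(s,\infty)$, then $f\ge\tilde f$ on $(s,\infty)$, strictly if $h>\tilde h$ there.

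\smallskip
\emph{Step 1: the threshold solution is stationary.}
For continuous $f$, define the upper mean
\[
M(f)=\limsup_{x\to+\infty}\frac1x\int_0^xf(y)\,dy\in[-\infty,\infty].
\]
It is monotone in $f$, depends only on $f$ near $+\infty$, and is unchanged when $f$ is translated. Let $\phi_q(\cdot,\omega)$ be the solution of \eqref{ode} with $h=0$ and $\phi_q(0,\omega)=q$. Put
\[
S(\omega)=\{q\in\R: M(\phi_q(\cdot,\omega))\le\theta\},\qquad \xi(\omega)=\sup S(\omega).
\]
Choose $R>|\theta|$ with $F(R,\cdot,\cdot)<\lambda<F(-R,\cdot,\cdot)$. Then $\phi_q'>0$ wherever $\phi_q=R$, and $\phi_q'<0$ wherever $\phi_q=-R$. Hence $\phi_R\ge R$ and $\phi_{-R}\le-R$ on $[0,\infty)$, so $R\notin S(\omega)$ and $-R\in S(\omega)$. By comparison, $S(\omega)$ is a half-line with right endpoint $\xi(\omega)\in[-R,R]$. The supremum can be taken over rational $q$, so $\xi$ is measurable.

Fix $x$ and $\omega$. The map $q\mapsto\phi_q(x,\omega)$ is an increasing bijection of $\R$. By uniqueness,
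\[
\phi_q(x+\cdot\,,\omega)=\phi_{\phi_q(x,\omega)}(\cdot\,,\tau_x\omega).
\]
Since $M$ is translation invariant, this bijection maps $S(\omega)$ onto $S(\tau_x\omega)$, and therefore maps endpoint to endpoint. Thus
\[
\psi(x,\omega):=\phi_{\xi(\omega)}(x,\omega)=\xi(\tau_x\omega)\qquad\text{for all }x,\omega.
\]

\smallskip
\emph{Step 2: push it to either side.}
Fix $\delta>0$ and let $\chi(x)=\max\{0,\min\{x,1\}\}$. Let $f^\pm$ solve \eqref{ode} with $h=\pm\delta\chi$ and $f^\pm(0,\omega)=\xi(\omega)$. Then $f^\pm=\psi$ on $(-\infty,0]$, so Birkhoff's theorem gives
\begin{equation}\label{left}
\lim_{x\to-\infty}\frac1x\int_0^xf^\pm=\E\xi\qquad\text{a.s.}
\end{equation}
By comparison, $f^+(1)>\psi(1)$. So $f^+(1)=\phi_q(1)$ for some $q>\xi$, and then $f^+\ge\phi_q$ on $[1,\infty)$. Likewise $f^-\le\phi_{q'}$ on $[1,\infty)$ for some $q'<\xi$. The definition of $\xi$ now yields
\begin{equation}\label{right}
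M(f^-)\le\theta<M(f^+).
\end{equation}

\smallskip
\emph{Step 3: the upper mean of $f^+$ is almost surely a limit.}
Start the push at $s$ instead of $0$: let $f_s$ be the solution of \eqref{ode} with $h=\delta\chi(\cdot-s)$ that equals $\psi$ on $(-\infty,s]$. By comparison, $f_r\ge f_s\ge\psi\ge-R$ whenever $r\le s$. So the random variables $X_n(\omega)=f_{-n}(0,\omega)$ increase to a limit $X$ with values in $[-R,\infty]$. By uniqueness and the stationarity of $\psi$, we have $f^+(x,\omega)=f_{-x}(0,\tau_x\omega)$. Therefore
\[
X_n(\tau_x\omega)\le f^+(x,\omega)\le X(\tau_x\omega)\qquad\text{for }x\ge n.
\]
By Birkhoff's theorem, almost surely, for all $n$,
\[
\E X_n\le\liminf_{x\to+\infty}\frac1x\int_0^xf^+\le M(f^+)\le\E X.
\]
Since $\E X_n\uparrow\E X$ by monotone convergence, the lower limit equals $M(f^+)$ almost surely.

\smallskip
\emph{Step 4: conclusion.}
The functions $w^\pm(x,\omega)=\int_0^xf^\pm$ are $C^2$ in $x$, and both satisfy $|aw''+F(w',x,\omega)-\lambda|\le\delta$. By \eqref{left}, \eqref{right} and Step 3, almost surely
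\[
\lim_{x\to-\infty}\frac{w^\pm-\theta x}{|x|}=\theta-\E\xi,\qquad
\limsup_{x\to+\infty}\frac{w^--\theta x}{|x|}\le0<\liminf_{x\to+\infty}\frac{w^+-\theta x}{|x|}.
\]
The number $\E\xi$ does not depend on $\delta$. If $\E\xi\le\theta$, then $w^+$ shows that the pair is upper. If $\E\xi\ge\theta$, then $w^-$ shows that it is lower.
\end{proof}

\section{The effective Hamiltonian}\label{s:lin}

Write $\jx=\sqrt{1+x^2}$. Its first two derivatives are bounded by $1$. Given an upper pair $(\theta,\lambda)$, a number $\delta>0$ and a corresponding $w$, put $W=w+2\delta\jx$ and $C=2K+3$. Then
\begin{equation}\label{W}
aW''+F(W',x,\omega)\le\lambda+C\delta,\qquad W(0,\omega)=2\delta,\qquad W(x,\omega)\ge\theta x+\delta|x|-N(\omega),
\end{equation}
where $N=\sup_x(\theta x+\delta|x|-W)$ is measurable and almost surely finite. For a lower pair, $w-2\delta\jx$ has the mirror-image properties. All remaining arguments are symmetric in upper and lower pairs.

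Let $u_\theta$ solve \eqref{HJ} with $\eps=1$ and $g(x)=\theta x$. By (P2) it has a nonrandom Lipschitz constant $L_\theta$, which is locally bounded in $\theta$.

\begin{proposition}\label{lin}
There is a nonrandom, locally Lipschitz function $\Hb$ such that, for each $\theta$, almost surely $u_\theta(t,0)/t\to\Hb(\theta)$ as $t\to\infty$. For any $L\ge L_\theta$, the pair $(\theta,\lambda)$ is upper if $\lambda>\Hb(\theta)$ and lower if $\lambda<\Hb(\theta)$.
\end{proposition}

\begin{proof}
Let $L\ge L_\theta$ and suppose that $(\theta,\lambda)$ is upper. Take $W$ as in \eqref{W} and $\omega$ with $N(\omega)<\infty$. Since $u_\theta(t,x)\le\theta x+Lt$, the function
\[
u_\theta(t,x)-W(x)-(\lambda+C\delta)t-\frac1{T-t}
\]
attains its maximum over $[0,T)\times\R$. At a maximum point with $t>0$, the definition of viscosity subsolution would give $\lambda+C\delta+(T-t)^{-2}\le aW''+F(W',x,\omega)$, contrary to \eqref{W}. So the maximum is attained at $t=0$, and it is at most $N$. Letting $T\to\infty$ gives $u_\theta(t,0)\le(\lambda+C\delta)t+2\delta+N$. As $\delta$ is arbitrary, we obtain the first implication below, and the second is symmetric:
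\begin{equation}\label{imp}
\begin{aligned}
(\theta,\lambda)\text{ upper}&\ \Longrightarrow\ \limsup_{t\to\infty}u_\theta(t,0)/t\le\lambda\quad\text{a.s.},\\
(\theta,\lambda)\text{ lower}&\ \Longrightarrow\ \liminf_{t\to\infty}u_\theta(t,0)/t\ge\lambda\quad\text{a.s.}
\end{aligned}
\end{equation}

Let $\Hb(\theta)\in[-L_\theta,L_\theta]$ be the least constant that bounds $\limsup_{t\to\infty}u_\theta(t,0)/t$ from above almost surely. It does not depend on $L$. If $\lambda<\Hb(\theta)$, the pair is not upper by \eqref{imp}, so it is lower by Proposition~\ref{alt}. Hence $\liminf_{t\to\infty}u_\theta(t,0)/t\ge\lambda$ almost surely, and letting $\lambda\uparrow\Hb(\theta)$ proves the convergence. If $\lambda>\Hb(\theta)$, the pair is not lower by \eqref{imp}, so it is upper.

Finally, let $L\ge\max\{L_\theta,L_{\theta'}\}$ and $\lambda>\Hb(\theta)$. Adding $(\theta'-\theta)x$ to $w$ shows that $(\theta',\lambda+K|\theta'-\theta|)$ is upper. By \eqref{imp}, $\Hb(\theta')\le\Hb(\theta)+K|\theta'-\theta|$. So $\Hb$ is locally Lipschitz.
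\end{proof}

\section{General initial data}\label{s:gen}

At this point the earlier proofs appeal to the general reduction to linear data in \cite{DK17}. Our barriers are $C^2$, so we can instead use them directly as test functions.

\begin{lemma}\label{limit}
There is an event $\Omega_0$ of probability one such that, for $\omega\in\Omega_0$ and regular $g$, every locally uniform limit $v$ of $u^\eps$ along a sequence $\eps\to0$ solves \eqref{eff}.
\end{lemma}

\begin{proof}
For all rational $\theta$, $\lambda>\Hb(\theta)$, $\delta>0$ and $L\ge L_\theta$, fix $W$ as in \eqref{W}. Fix also a number $n$ for which the event $A=\{N\le n\}$ has positive probability. Do the same for lower pairs. Let $\Omega_0$ be an event of probability one on which Birkhoff's theorem holds for the indicators of these countably many events $A$.

Fix $\omega\in\Omega_0$. For each such $A$ and each bounded open interval $I$, the measure of $\{x\in I:\tau_{x/\eps}\omega\in A\}$ tends to $|I|\,\P(A)>0$. Consequently
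\begin{equation}\label{rec}
\text{for every $x_0\in\R$ there are points $x_\eps\to x_0$ with $\tau_{x_\eps/\eps}\omega\in A$.}
\end{equation}

By (P2), $v$ is Lipschitz, and clearly $v(0,\cdot)=g$. Let $\varphi$ be smooth, and let $v-\varphi$ have a local maximum at $(t_0,x_0)$ with $t_0>0$. Put $p=\varphi_x(t_0,x_0)$. Fix a rational $L$ that is a Lipschitz constant for all the $u^\eps$ and satisfies $L\ge L_\theta$ whenever $|\theta-p|\le1$. This fixes $F$ and $C$. Take rationals $\delta\in(0,1)$, $\theta\in(p-\delta,p+\delta)$ and $\lambda>\Hb(\theta)$, together with the corresponding $W$, $n$, $A$ and the points $x_\eps$ of \eqref{rec}.

Let $b(t)=\varphi(t,x_0)+(t-t_0)^2$. Since $|\varphi_x-\theta|<\delta$ near $(t_0,x_0)$, the function
\[
\Phi(t,x)=v(t,x)-b(t)-\theta(x-x_0)-\delta|x-x_0|
\]
has $(t_0,x_0)$ as its only maximum point in some compact neighbourhood $Q\subset(0,\infty)\times\R$. Replace the cone by a barrier centred at $x_\eps$:
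\[
\Phi_\eps(t,x)=u^\eps(t,x)-b(t)-\eps W\Bigl(\frac{x-x_\eps}{\eps},\tau_{x_\eps/\eps}\omega\Bigr).
\]
By \eqref{W} and \eqref{rec}, along our sequence $\Phi_\eps\le\Phi+o(1)$ uniformly on $Q$, while $\Phi_\eps(t_0,x_\eps)\to\Phi(t_0,x_0)$. So maximum points $(t_\eps,y_\eps)$ of $\Phi_\eps$ over $Q$ converge to $(t_0,x_0)$, and are eventually interior. At these points the subsolution property of $u^\eps$, the stationarity of $a$ and $F$, and \eqref{W} give
\[
b'(t_\eps)\le\lambda+C\delta.
\]
Hence $\varphi_t(t_0,x_0)\le\lambda+C\delta$. Let $\lambda\downarrow\Hb(\theta)$ and then $\delta\to0$. Since $\Hb$ is continuous, $\varphi_t(t_0,x_0)\le\Hb(p)$. Thus $v$ is a subsolution. The symmetric argument with lower pairs shows that it is a supersolution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\omega\in\Omega_0$. If $g$ is regular, the $u^\eps$ are equi-Lipschitz by (P2). By the Arzel\`a--Ascoli theorem, Lemma~\ref{limit} and (P3), they converge locally uniformly to a Lipschitz solution of \eqref{eff}.

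For uniformly continuous $g$, take regular $g_k\to g$ uniformly. Let $u_k^\eps$ be the corresponding solutions and $\ub_k$ their limits. By (P3), the $\ub_k$ converge uniformly to some $\ub$, which solves \eqref{eff} by the stability of viscosity solutions. By (P3) again, any solution of \eqref{eff} is within $\|g-g_k\|_\infty$ of $\ub_k$, so it equals $\ub$. Finally, $|u^\eps-u^\eps_k|\le\|g-g_k\|_\infty$ by (P1). Hence $u^\eps\to\ub$ locally uniformly.
\end{proof}

\section{Supplement: degenerate diffusion}\label{s:deg}

When $a$ may vanish, homogenization is known for $a\equiv0$ \cite{ATY,G}, for quasiconvex $H$ \cite{D2}, and for special nonconvex classes \cite{DK17,DK22}. I am not aware of a reference for the general case. It follows from Theorem~\ref{main} and a standard continuous dependence estimate (compare \cite{JK}), whose proof we include.

\begin{theorem}
Theorem~\ref{main} holds without the hypothesis $a>0$.
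\end{theorem}

\begin{proof}
For $\nu\in\{1,\frac12,\frac13,\dots\}$ put $a_\nu=\max\{a,\nu^2\}$. This coefficient is positive, satisfies (A) with the same $\kappa$, and obeys $|\sqrt{a_\nu}-\sqrt a|\le\nu$. Let $g$ be regular, and let $u^{\eps,\nu}$ solve \eqref{HJ} with $a_\nu$ in place of $a$. By (P2), all $u^\eps$ and $u^{\eps,\nu}$ with $\eps\le1$ have a common Lipschitz constant $L$. We claim that
\begin{equation}\label{cd}
|u^\eps(t,x)-u^{\eps,\nu}(t,x)|\le\nu(Bt+L^2\eps),\qquad B=3(\kappa L+1)^2+\alpha_1(L^\gamma+1)L+1.
\end{equation}

By scaling we may take $\eps=1$. Denote the two solutions, in either order, by $u$ and $\tilde u$, and their diffusion coefficients by $\sigma^2$ and $\tilde\sigma^2$, where $\sigma,\tilde\sigma\ge0$. For $\eta,T>0$ the function
\[
u(t,x)-\eta\jx-\tilde u(t,y)-\frac{(x-y)^2}{2\nu}-B\nu t-\frac1{T-t}
\]
attains its maximum over $[0,T)\times\R^2$ at some $(t,x,y)$. Since $\tilde u$ is $L$-Lipschitz, $q=(x-y)/\nu$ satisfies $|q|\le L$.

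Suppose that $t>0$. The parabolic theorem on sums \cite[Theorem 8.3]{CIL} gives numbers $X,Y$ such that $Xr^2-Ys^2\le\frac3\nu(r-s)^2$ for all $r,s\in\R$, and
\[
B\nu\le\sigma(x)^2(X+\eta)-\tilde\sigma(y)^2Y+H(q+\eta x/\jx,x,\omega)-H(q,y,\omega).
\]
We have $|x-y|\le L\nu$ and $|\sigma(x)-\tilde\sigma(y)|\le(\kappa L+1)\nu$. By (H2) and (H3), the right side is therefore at most $(B-1)\nu+O(\eta)$. This is impossible for small $\eta$. So $t=0$, and the maximum is at most $L|x-y|\le L^2\nu$. Restricting to the diagonal and letting $\eta\to0$ and $T\to\infty$ proves \eqref{cd}.

Let $\Hb_\nu$ be the effective Hamiltonian for $a_\nu$. By \eqref{cd} with linear data and Proposition~\ref{lin}, the $\Hb_\nu$ are locally uniformly Cauchy as $\nu\to0$. Their limit $\Hb$ is locally Lipschitz, because the constants $L_\theta$ and $K$ do not depend on $\nu$.

Let $\Omega_0$ be the intersection of the events given by Theorem~\ref{main} for the coefficients $a_\nu$. Take $\omega\in\Omega_0$ and a regular $g$, and put $\ub^\nu=\lim_{\eps\to0}u^{\eps,\nu}$. By \eqref{cd}, every subsequential limit $v$ of $u^\eps$ satisfies $|v-\ub^\nu|\le B\nu t$. By stability, $v$ solves \eqref{eff}. So Lemma~\ref{limit} holds for $a$, and the proof of Theorem~\ref{main} applies unchanged.
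\end{proof}

\end{document}
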